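\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\numberwithin{equation}{section}

\title{Values of analytic functions at rational numbers\\ and at Liouville numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
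In 1984 Mahler asked which analytic functions preserve the Liouville numbers. Marques recently showed that every non-rational real analytic function maps some Liouville number to a number of irrationality exponent at most~$100$. We obtain the best possible exponents, in every degree. If~$f$ is transcendental, there is a Liouville number~$\lambda$ with ${w_n(f(\lambda))=n}$ for all~$n$; if~$f$ is algebraic of degree~$m$, the same holds for all ${n<m}$. We also show that the Mahler classes of the values of pairwise algebraically independent functions can be prescribed at will. These results come from a non-divergence theorem of Kleinbock--Margulis type in which Lebesgue measure is replaced by an arithmetic progression. It yields the inequalities of Roth and Schmidt for the values of analytic functions at almost all fractions~$a/q$, for heights up to any fixed power of~$q$.
\end{abstract}

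{\footnotesize
\tableofcontents
}

\section{Introduction}

For ${\by\in\R^n}$, let $w(\by)$ be the supremum of the real~$w$ for which
$$
|v_0+v_1y_1+\cdots+v_ny_n|\le|\bv|^{-w}
$$
has infinitely many solutions ${\bv\in\Z^{n+1}}$. By Dirichlet's theorem, ${w(\by)\ge n}$. \textit{Mahler's exponents} of a real transcendental number~$\xi$ are
$$
w_n(\xi):=w(\xi,\xi^2,\ldots,\xi^n)\qquad(n\ge1),
$$
and ${w_1(\xi)+1}$ is its irrationality exponent. Following Mahler~\cite{Ma32} and LeVeque~\cite{Le53}, one calls~$\xi$ an \textit{$S$-number} if $w_n(\xi)/n$ is bounded, a \textit{$T$-number} if this ratio is always finite but unbounded, and a \textit{$U_m$-number} if~$m$ is the first index with ${w_m(\xi)=\infty}$. The class~$U_1$ consists of the Liouville numbers, and~$U$ is the union of the~$U_m$. Mahler proved that algebraically dependent transcendental numbers lie in the same one of the classes $S$, $T$,~$U$. Sprind\v zuk~\cite{Sp69} proved that almost every~$\xi$ satisfies ${w_n(\xi)=n}$ for all~$n$. See~\cite{Bu04} for these facts and for the equivalent definitions through algebraic approximations.

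Let~$f$ be a non-constant real analytic function and~$\lambda$ a Liouville number. How much of the exceptional approximability of~$\lambda$ must $f(\lambda)$ inherit?

If~$f$ is algebraic of degree~$m$ over $\Q(x)$, then ${w_m(f(\lambda))=\infty}$; the case ${m=1}$ is Maillet's theorem~\cite{Mai06}. Also, by Baire's theorem, every~$f$ maps some Liouville numbers to Liouville numbers~\cite{STW14}. The problem is therefore to decide how \textit{small} the exponents of $f(\lambda)$ can be.

\subsection{Earlier work}

Bilu and Marques~\cite{BM26} considered algebraic functions of degree~$m$. Using Faltings' theorem, they proved that such a function takes $U_m$-values on a subclass of the Liouville numbers, the $\LL$-numbers, if its genus is at least~$2$ and its Galois group is symmetric or alternating. This makes ${w_1,\ldots,w_{m-1}}$ finite, but does not give their values. Rational functions with real algebraic coefficients were studied by Marques~\cite{Mar26d} and by Li and Hong~\cite{LH26}. The latter authors answered a question of Bugeaud by showing that ${\alpha+\sum10^{-j!}}$ has ${w_n=n}$ for all ${n<\deg\alpha}$, where~$\alpha$ is real algebraic.

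For transcendental functions the basic question is Mahler's~\cite{Ma84}: can a transcendental entire function map all Liouville numbers to Liouville numbers? Marques~\cite{Mar26a} gave a negative answer. He proved that for every real analytic ${f\notin\R(x)}$ there are Liouville numbers~$\lambda$ such that $f(\lambda)$ has irrationality exponent at most~$100$. He then classified the functions in $\R(x)$ that preserve the Liouville numbers~\cite{Mar26b}. Analyticity cannot be replaced by smoothness~\cite{Mar26c}. The theorem of~\cite{Mar26a} concerns~$w_1$ only, so it does not determine the Mahler class of $f(\lambda)$.

\subsection{Results}

We prove four theorems. The first says that, for suitable~$\lambda$, transcendental functions and functions algebraic over $\Q(x)$ pass on nothing beyond the infinite exponents mentioned above.

\begin{theorem}
\label{thliou}
Let countably many non-constant real analytic functions on an open interval~$I$ be given. Every subinterval of~$I$ contains uncountably many Liouville numbers~$\lambda$ such that, for each given function~$f$, the number $f(\lambda)$ is transcendental and the following holds.
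\begin{enumerate}
\item If ${f\notin\R(x)}$, then $f(\lambda)$ has irrationality exponent~$2$.
\item If~$f$ is transcendental over $\R(x)$, then ${w_n(f(\lambda))=n}$ for every~$n$. In particular, $f(\lambda)$ is an $S$-number.
\item If~$f$ is algebraic of degree~$m$ over $\Q(x)$, then $f(\lambda)$ is a $U_m$-number, and ${w_n(f(\lambda))=n}$ for every ${n<m}$.
\end{enumerate}
\end{theorem}

All these exponents are best possible, and no condition on the genus or the Galois group is needed. Unlike the results of \cite{BM26,LH26}, the theorem does not apply to a Liouville number fixed in advance.

The second theorem is a converse to Mahler's theorem on algebraically dependent numbers.

\begin{theorem}
\label{thclasses}
Let ${f_1,f_2,\ldots}$ be a finite or infinite sequence of non-constant real analytic functions on an open interval~$I$, any two of which are algebraically independent over~$\R$. For each~$i$ choose a class~$K_i$ among ${S,T,U_1,U_2,\ldots}$ Then every subinterval of~$I$ contains uncountably many~$\xi$ such that ${f_i(\xi)\in K_i}$ for all~$i$. One can also require that ${w_n(f_i(\xi))=n}$ whenever ${K_i=S}$, or ${K_i=U_m}$ with ${m>n}$.
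\end{theorem}

For example, there is a Liouville number~$\lambda$ such that~$e^\lambda$ is a $T$-number and $e^{\lambda^2}$ is a $U_7$-number.

\bigskip

Suppose that~$\lambda$ is within $q^{-W}$ of $a/q$, with~$W$ large. To control $f(\lambda)$ we must know how well $f(a/q)$ can be approximated at heights up to a large power of~$q$. The third theorem answers this for almost all~$a$. Call a tuple ${\ff=(f_1,\ldots,f_n)}$ of real analytic functions \textit{free} if one of the following holds:
\begin{itemize}
\item[(a)] ${1,f_1,\ldots,f_n}$ are linearly independent over $\R(x)$;
\item[(b)] ${1,f_1,\ldots,f_n}$ are algebraic over $\Q(x)$ and linearly independent over $\Q(x)$.
\end{itemize}
For ${\bv\in\Z^{n+1}}$ put ${\Pi(\bv):=\prod_{i=1}^n\max\{1,|v_i|\}}$.

\begin{theorem}
\label{thrat}
Let~$\ff$ be a free tuple on a compact interval~$J$, and let ${\eps>0}$ and ${W\ge1}$. There is ${c>0}$ such that, for every positive integer~$q$, all but $O(q^{1-c})$ of the fractions ${a/q\in J}$ satisfy
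$$
\bigl|v_0+v_1f_1(a/q)+\cdots+v_nf_n(a/q)\bigr|\ge\Pi(\bv)^{-1-\eps}
$$
for all ${\bv\in\Z^{n+1}}$ with ${q^\eps\le\Pi(\bv)\le q^W}$.
\end{theorem}

This is the inequality of Roth (${n=1}$) and of Schmidt. Some upper restriction on $\Pi(\bv)$ is necessary, since a transcendental entire function can map~$\Q$ into~$\Q$; see, for instance,~\cite{MM15}.

For Lebesgue almost all real arguments, the corresponding statement is the theorem of Kleinbock and Margulis~\cite{KM98}, which needs only linear independence over~$\R$. A measure estimate cannot give Theorem~\ref{thrat}, because for large~$\bv$ the exceptional intervals are far shorter than the spacing $1/q$. Indeed, the conclusion fails for the function~$x^2$. Here the vector $(-a^2,q^2)$, which depends polynomially on~$a$, makes the linear form vanish at every point~$a/q$.

Our main theorem says that polynomial families of this kind are the only obstruction, for any analytic curve of lattices. For ${g\in\SL_n(\R)}$, let ${\ell_1(g)\le\cdots\le\ell_n(g)}$ be the successive minima of $g\Z^n$, and put ${L_r(g):=\ell_1(g)\cdots\ell_r(g)}$.

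\begin{theorem}
\label{thmain}
Let~$\FF$ be a finite-dimensional space of real analytic functions on a compact interval~$J$, and let ${n\ge2}$, ${W\ge1}$ and ${\eps>0}$. There are positive numbers $D$, $C$,~$c$, depending only on these data, with the following property.

Let ${Q\ge1}$ and~$\theta$ be real numbers. Let ${M:J\to\SL_n(\R)}$ have entries in~$\FF$ and satisfy ${|M(x)|\le Q^W}$ on~$J$. Put ${\mu_0=\mu_n:=1}$ and
\begin{equation}
\label{emu}
\mu_r:=\min_p\,\max_{x\in J}\bigl|M(x)\,p\bigl(Q(x-\theta)\bigr)\bigr|\qquad(1\le r\le n-1),
\end{equation}
where~$p$ runs over the non-zero decomposable elements of $\ext^r\Z[Y]^n$ of degree at most~$D$. Let $(\hat\mu_r)$ be the largest log-convex sequence with ${\hat\mu_r\le\mu_r}$ for all~$r$. Then
\begin{equation}
\label{emain}
C^{-1}Q^{-\eps}\hat\mu_r\le L_r(M(x))\le C\hat\mu_r\qquad(0\le r\le n)
\end{equation}
for all ${x\in J\cap(\theta+Q^{-1}\Z)}$, with at most $CQ^{1-c}$ exceptions.
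\end{theorem}

In particular, up to a factor $O(Q^\eps)$, each successive minimum is the same at almost all points of the progression. For Lebesgue measure only constant~$p$ matter. That case is the non-divergence theorem of~\cite{KM98}, extended to all successive minima by de Saxc\'e~\cite{Sa23}. Equally spaced points on expanding closed horocycles were studied by Burrin, Shapira and Yu~\cite{BSY22}. They prove equidistribution when the expansion is at most a certain fixed power of the number of points, and show that it can fail for faster expansion. Theorem~\ref{thmain} does not give equidistribution, but it allows every power~$W$, every dimension and every analytic curve.

\paragraph{Sources of the ideas}
The plan of counting bad fractions and then running a nested interval construction is that of Marques~\cite{Mar26a}. His count rests on the determinant method of Bombieri and Pila~\cite{BP89}, with polynomials of large degree in the argument and of degree one in the value. Our polynomial vectors play a similar role, but we introduce one variable for each of many scales of the progression. Multiplying by many monomials to make boundary terms negligible is a familiar device from the theory of moving targets~\cite{RV97}; see also~\cite{LH26}. The step from many variables back to one follows the principle behind the Grauert--M\"ulich theorem~\cite{OSS80}: a subspace cut out by a large gap in a filtration is stable under differentiation.

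\section{Preliminaries}

We use the following conventions.
\begin{itemize}
\item Intervals have positive length. A function is \textit{analytic} on a compact interval if it is real-valued and real analytic on a larger open interval.
\item The symbol $|\cdot|$ denotes the Euclidean norm on~$\R^n$ and on $\ext^r\R^n$, the operator norm of a matrix, and the Lebesgue measure of a subset of~$\R$. Matrices act on exterior powers in the usual way.
\item An element of $\ext^rK^n$, where~$K$ is a field, is \textit{decomposable} if it is a product of~$r$ vectors. This is equivalent to the Pl\"ucker relations, so it does not depend on~$K$ and is preserved by specialization. In~\eqref{emu} we take ${K=\Q(Y)}$.
\end{itemize}

\subsection{Lattices}

Let ${g\in\SL_n(\R)}$ and let ${\omega\in\ext^r\Z^n}$ be non-zero and decomposable. Minkowski's second theorem, applied to $g\Z^n$ and to the sublattice determined by~$\omega$, gives
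\begin{equation}
\label{emink}
L_n(g)\asymp1,\qquad \ell_1(g)^r\le L_r(g)\ll|g\omega|,
\end{equation}
with constants depending only on~$n$.

\subsection{Analytic functions}

In the next two propositions,~$\FF$ is a finite-dimensional space of analytic functions on a compact interval~$J$. The constants depend only on~$\FF$, $J$ and~$n$.

\begin{proposition}
\label{prgood}
There is ${\kappa\ge1}$ such that, for all non-zero ${f\in\FF}$, all intervals ${B'\subseteq B\subseteq J}$ and all ${\delta>0}$, we have
\begin{align}
\label{egood}
\bigl|\{x\in B:|f(x)|\le\delta\sup\nolimits_B|f|\}\bigr|&\ll\delta^{1/\kappa}|B|,\\
\label{eremez}
\sup\nolimits_B|f|&\ll(|B|/|B'|)^\kappa\sup\nolimits_{B'}|f|.
\end{align}
\end{proposition}

\begin{proof}
By \cite[Proposition~3.4]{KM98}, estimate~\eqref{egood} holds for all~$B$ in a suitable neighborhood of any point of~$J$. By compactness, it holds for all~$B$ of length at most some ${b_0>0}$. Cut a longer interval into pieces of length between $b_0/2$ and~$b_0$. Each piece contains an interval from a fixed finite list, so by the equivalence of norms on~$\FF$ the supremum of~$|f|$ on it is ${\asymp\sup_J|f|}$. Summing over the pieces gives~\eqref{egood}. Taking ${\delta=\sup_{B'}|f|/\sup_B|f|}$ gives~\eqref{eremez}.
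\end{proof}

We will also apply~\eqref{eremez} to vector-valued functions, coordinate by coordinate.

The following is \cite[Theorem~5.2]{KM98}. Its hypothesis on ``good'' functions is Proposition~\ref{prgood}, applied to a space containing all minors of~$M$, on a slightly larger interval.

\begin{proposition}[Kleinbock, Margulis]
\label{prkm}
There is ${c>0}$ with the following property. Let ${M:J\to\SL_n(\R)}$ have entries in~$\FF$, let ${B\subseteq J}$ be an interval of length at most~$c$, and let ${0<\rho\le1}$. Assume that ${\sup_{x\in B}|M(x)\omega|\ge\rho}$ for all non-zero decomposable ${\omega\in\ext^r\Z^n}$ and all ${1\le r\le n-1}$. Then
$$
\bigl|\{x\in B:\ell_1(M(x))<\delta\}\bigr|\ll(\delta/\rho)^c|B|\qquad(\delta>0).
$$
\end{proposition}

Call a tuple ${\ff=(f_1,\ldots,f_n)}$ of analytic functions \textit{non-degenerate} if ${1,f_1,\ldots,f_n}$ are linearly independent over~$\R$. The next statement is contained in \cite[Theorem~A]{KM98}.

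\begin{proposition}[Kleinbock, Margulis]
\label{prextr}
If~$\ff$ is non-degenerate, then ${w(\ff(x))=n}$ for almost all~$x$.
\end{proposition}

\section{Non-divergence along arithmetic progressions}

In this section we prove Theorem~\ref{thmain}. We may assume that ${\eps\le1}$ and that~$Q$ is large. All implied constants depend only on $\FF$, $J$, $n$, $W$ and~$\eps$.

The upper bound in~\eqref{emain} holds for any choice of~$D$. For ${1\le r\le n-1}$, let~$p_r$ attain the minimum in~\eqref{emu}. For all but at most $nD$ integers~$y$, every $p_r(y)$ is a non-zero decomposable element of $\ext^r\Z^n$. If ${x=\theta+y/Q\in J}$ for such a~$y$, then~\eqref{emink} gives ${L_r(M(x))\le C\mu_r}$ for ${0\le r\le n}$. The sequence $L_r(M(x))/C$ is log-convex, so it is bounded by~$\hat\mu_r$.

\bigskip

We turn to the lower bound. Choose compact intervals ${J\subset J_1\subset J_2}$, each inside the interior of the next, such that the functions of~$\FF$ are analytic on~$J_2$. On~$J_2$ we still have ${\det M=1}$ and ${|M|\ll Q^W}$. Set
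$$
\eta:=\frac{\eps}{n^2+3},\quad k:=\lceil1/\eta\rceil+1,\quad b:=\lceil kn^2W/\eta\rceil,\quad h_1:=\lceil nW\rceil,\quad D:=nbh_1.
$$
Let~$\GG$ be the space spanned by the functions $x^jf$, where ${0\le j\le D}$ and~$f$ is a product of at most~$n$ elements of~$\FF$. Let~$\kappa$ be the exponent given by Proposition~\ref{prgood} for~$\GG$ on~$J_2$. Next, set
$$
\sigma:=\eta/\kappa,\qquad h_2=\cdots=h_k:=\lceil nW/\sigma\rceil,\qquad d_i:=bh_i,\qquad\Delta:=d_1\cdots d_k.
$$
The order of these choices matters: ${D=nd_1}$, and hence~$\kappa$, does not depend on~$\sigma$. Finally, set
$$
s:=\lfloor Q^{(1-\sigma)/(k-1)}\rfloor,\qquad\delta_i:=s^{i-1}/Q\quad(1\le i\le k),\qquad\delta:=\delta_k.
$$
Then
\begin{equation}
\label{eparam}
2\le s\le Q^\eta,\qquad\delta_i\le\delta\le Q^{-\sigma},\qquad\delta\gg Q^{-\sigma},\qquad\delta_i^{h_i}\le Q^{-nW}.
\end{equation}

Fix an integer~$y_0$ such that ${x_0:=\theta+y_0/Q}$ lies in~$J_1$. No constant below depends on~$y_0$. For ${t=(t_1,\ldots,t_k)}$ put
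$$
y(t):=t_1+st_2+\cdots+s^{k-1}t_k,\qquad x(t):=x_0+y(t)/Q=x_0+\textstyle\sum_i\delta_it_i.
$$
Integer points~$t$ give points $x(t)$ of the progression. For ${1\le N\le Q^{\sigma/2}}$ let
$$
\Omega_N:=\bigl\{t\in\R^k:\ |t_1|,\ldots,|t_{k-1}|\le N,\ |x(t)-x_0|\le2N\delta\bigr\}.
$$
We have ${[-N,N]^k\subseteq\Omega_N\subseteq[-3N,3N]^k}$, and ${x(t)\in J_2}$ on~$\Omega_N$. We will often use ${t':=(t_1,\ldots,t_{k-1})}$ and ${x=x(t)}$ as coordinates on~$\R^k$. In these coordinates~$\Omega_N$ is a box.

Let~$E$ be the space of vectors ${P\in\R[t]^n}$ of degree less than~$d_i$ in each~$t_i$. It has dimension $n\Delta$. Let~$E_\Z$ be the lattice of vectors with integer coefficients. We give~$E$ the norm
$$
\|P\|:=\max_{t\in\Omega_1}|M(x(t))P(t)|.
$$
The derivations
$$
\partial_i:=\frac{\partial}{\partial t_{i+1}}-s\frac{\partial}{\partial t_i}\qquad(1\le i\le k-1)
$$
preserve~$E$ and~$E_\Z$, and they annihilate $y(t)$ and $x(t)$.

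\begin{lemma}
\label{lnorm}
There are constants ${C_1,\kappa_1\ge1}$ such that all ${P\in E}$ satisfy
$$
\|\partial_iP\|\le C_1s\|P\|,\qquad\max_{t\in\Omega_N}|M(x(t))P(t)|\ll N^{\kappa_1}\|P\|\quad(1\le N\le Q^{\sigma/2}).
$$
\end{lemma}

\begin{proof}
Use the coordinates $(t',x)$. For fixed~$x$, the vector $M(x)P$ is a polynomial of bounded degree in~$t'$. The operator~$\partial_i$ differentiates only in the variables~$t'$, with coefficients of size at most~$s$, and it commutes with multiplication by $M(x)$. Markov's inequality on the cube $[-1,1]^{k-1}$ gives the first estimate.

Enlarging this cube by the factor~$N$ multiplies the maximum by at most a constant times a fixed power of~$N$. For fixed~$t'$, the coordinates of $M(x)P$ lie in the span of the functions $x^jf$ with ${j<d_k}$ and ${f\in\FF}$. By~\eqref{eremez}, enlarging the range of~$x$ by the factor~$N$ has the same effect.
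\end{proof}

Define ${P_1,\ldots,P_n\in E_\Z}$ inductively as follows. Let~$V_r$ be the span of ${P_1,\ldots,P_r}$ over the field $\Q(t)$, with ${V_0=0}$, and let $P_{r+1}$ be a vector of least norm in ${E_\Z\setminus V_r}$. Put ${\rho_r:=\|P_r\|}$. Then ${\rho_1\le\cdots\le\rho_n}$, and
\begin{equation}
\label{egreedy}
P\in E_\Z,\quad\|P\|<\rho_{r+1}\qquad\Longrightarrow\qquad P\in V_r.
\end{equation}

\begin{lemma}
\label{lsiegel}
We have ${\rho_1\cdots\rho_n\ll Q^\eta}$.
\end{lemma}

\begin{proof}
The entries of~$M$ extend holomorphically to a fixed complex neighborhood of~$J_1$, where they are $O(Q^W)$. Since ${\det M=1}$, the entries of $M^{-1}$ are $O(Q^{(n-1)W})$ there. By Cauchy's estimates, we have on~$\Omega_1$ an expansion over multi-indices~$\beta$,
$$
M(x(t))^{-1}=\sum_\beta\Gamma_\beta t^\beta,\qquad|\Gamma_\beta t^\beta|\ll Q^{(n-1)W}\prod_{i=1}^k(C_2\delta_i)^{\beta_i},
$$
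with a constant~$C_2$. As~$Q$ is large, ${C_2\delta_i\le1/2}$.

Let~$\AAA$ be the set of the~$\Delta$ multi-indices~$\alpha$ with ${0\le\alpha_i<d_i}$, and let ${e_1,\ldots,e_n}$ be the standard basis of~$\R^n$. For ${\alpha\in\AAA}$ and ${1\le j\le n}$, truncate $M(x(t))^{-1}e_jt^\alpha$ to
$$
R_{\alpha,j}:=\sum_{\beta:\ \alpha+\beta\in\AAA}\Gamma_\beta e_j\,t^{\alpha+\beta}\in E.
$$
Order~$\AAA$ by total degree. The matrix expressing the $R_{\alpha,j}$ in the basis $e_jt^\alpha$ of~$E_\Z$ is then block triangular, with diagonal blocks ${\Gamma_0=M(x_0)^{-1}}$. Hence its determinant is~$1$.

We always have ${\|R_{\alpha,j}\|\ll Q^{nW}}$. Suppose now that ${\alpha_i\le d_i-h_i}$ for all~$i$. Then each omitted term has ${\beta_i\ge h_i}$ for some~$i$. By~\eqref{eparam}, the sum of the omitted terms is $O(Q^{-W})$ on~$\Omega_1$, and so ${\|R_{\alpha,j}\|\ll1}$. The number of the remaining ${\alpha\in\AAA}$ is at most ${k\Delta/b\le\eta\Delta/(n^2W)}$. Therefore
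$$
\prod_{\alpha,j}\|R_{\alpha,j}\|\ll Q^{\eta\Delta}.
$$
The unit ball of~$E$ contains the convex hull of the points $\pm R_{\alpha,j}/\|R_{\alpha,j}\|$. Its volume relative to~$E_\Z$ is thus ${\gg Q^{-\eta\Delta}}$. By Minkowski's second theorem, the product of the $n\Delta$ successive minima of~$E_\Z$ is $O(Q^{\eta\Delta})$.

The projection to a suitable set of~$r$ coordinates is injective on~$V_r$, so the group ${V_r\cap E_\Z}$ has rank at most $r\Delta$. By~\eqref{egreedy}, all the successive minima of index greater than $r\Delta$ are at least $\rho_{r+1}$. The product of all the minima is therefore at least $(\rho_1\cdots\rho_n)^\Delta$, and the lemma follows.
\end{proof}

Call~$r$ a \textit{break} if ${r=0}$, or ${r=n}$, or ${\rho_{r+1}>C_1s\rho_r}$. The key point is that at a break the space~$V_r$ is defined over $\Q(y)$, where ${y=y(t)}$.

\begin{lemma}
\label{ldescent}
If~$r$ is a break, then ${\mu_r\ll Q^\eta\rho_1\cdots\rho_r}$.
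\end{lemma}

\begin{proof}
We may assume that ${r\ge1}$. Put ${\omega:=P_1\wedge\cdots\wedge P_r}$. We claim that
\begin{equation}
\label{efactor}
\omega=G(t)\,p(y(t)),
\end{equation}
where ${G\in\Z[t]}$ is non-zero, and ${p\in\ext^r\Z[Y]^n}$ is non-zero, decomposable and of degree at most~$D$. For ${r=n}$ take ${p=e_1\wedge\cdots\wedge e_n}$.

Let ${r<n}$. For ${j\le r}$, Lemma~\ref{lnorm} gives ${\|\partial_iP_j\|\le C_1s\rho_r<\rho_{r+1}}$, so ${\partial_iP_j\in V_r}$ by~\eqref{egreedy}. By the Leibniz rule, $\partial_i\omega$ is a $\Q(t)$-multiple of~$\omega$. Hence the ratios of the non-zero coordinates of~$\omega$ are annihilated by every~$\partial_i$. We have ${\Z[t]=\Z[y,t_2,\ldots,t_k]}$, and in these variables the~$\partial_i$ span the same space as ${\partial/\partial t_2,\ldots,\partial/\partial t_k}$. The ratios therefore lie in $\Q(y)$.

This gives~\eqref{efactor} with ${G\in\Q(t)}$, where the coordinates of~$p$ have no common factor in $\Z[Y]$ except~$\pm1$. The coordinates of $p(y)$ have no other common factor in $\Z[y,t_2,\ldots,t_k]$ either, so ${G\in\Z[t]}$ by unique factorization. The Pl\"ucker relations for~$\omega$ imply those for~$p$. Finally, comparing degrees in~$t_1$, in the original variables ${t_1,\ldots,t_k}$, we find ${\deg p\le\deg_{t_1}\omega\le rd_1\le D}$. The claim is proved.

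By Hadamard's inequality, on~$\Omega_1$ we have
$$
|G|\cdot\bigl|M(x)\,p\bigl(Q(x-x_0)\bigr)\bigr|\le\rho_1\cdots\rho_r.
$$
Since~$G$ is a non-zero integer polynomial of bounded degree, ${|G|\gg1}$ at some point of ${[-1,1]^k\subseteq\Omega_1}$. Fix the coordinates~$t'$ of this point. Then~$G$ becomes a polynomial in~$x$ of bounded degree on ${[x_0-2\delta,x_0+2\delta]}$. By Markov's inequality,~$|G|$ is at least half of its maximum on a subinterval~$B'$ of length ${\gg\delta}$. Hence the vector $M(x)p(Q(x-x_0))$ is $O(\rho_1\cdots\rho_r)$ on~$B'$. Its coordinates belong to~$\GG$, so \eqref{eremez} and~\eqref{eparam} give
$$
\max_{x\in J}\bigl|M(x)\,p\bigl(Q(x-x_0)\bigr)\bigr|\ll\delta^{-\kappa}\rho_1\cdots\rho_r\ll Q^\eta\rho_1\cdots\rho_r.
$$
If ${r<n}$, the left-hand side is at least~$\mu_r$, because $p(Y-y_0)$ is allowed in~\eqref{emu}. If ${r=n}$, it equals ${1=\mu_n}$.
\end{proof}

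We can now finish the proof of Theorem~\ref{thmain}. Let ${r'<r''}$ be consecutive breaks, and let~$\bar\rho$ be the geometric mean of ${\rho_{r'+1},\ldots,\rho_{r''}}$. For ${r'<i\le r''}$ we have ${\bar\rho\le(C_1s)^n\rho_i\ll Q^{n\eta}\rho_i}$. By Lemma~\ref{ldescent} and the log-convexity of $(\hat\mu_r)$, for ${r'\le r\le r''}$ we obtain
\begin{equation}
\label{ehat}
\hat\mu_r\ll Q^\eta\rho_1\cdots\rho_{r'}\,\bar\rho^{\,r-r'}\ll Q^{(n^2+1)\eta}\rho_1\cdots\rho_r.
\end{equation}
Every~$r$ lies between two consecutive breaks, so the last bound holds for all~$r$.

Put ${c:=\min\{\sigma/2,\eta/(n\kappa_1)\}}$ and ${N:=\lfloor Q^c\rfloor}$. The polynomial ${\det(P_1,\ldots,P_n)}$ is non-zero and of bounded degree, so it has $O(N^{k-1})$ zeros in $\{1,\ldots,N\}^k$. At any other point~$t$ of this set, ${P_1(t),\ldots,P_n(t)}$ are linearly independent integer vectors. By Lemma~\ref{lnorm}, we then have ${\ell_i(M(x(t)))\ll N^{\kappa_1}\rho_i}$ for all~$i$. Using~\eqref{emink}, Lemma~\ref{lsiegel} and~\eqref{ehat} in turn, we get
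$$
L_r(M(x(t)))\gg\frac{Q^{-\eta}}{\rho_{r+1}\cdots\rho_n}\gg Q^{-2\eta}\rho_1\cdots\rho_r\gg Q^{-\eps}\hat\mu_r.
$$
So the lower bound in~\eqref{emain} holds at $x(t)$, for a suitable~$C$ independent of~$y_0$.

It remains to vary~$y_0$. Let~$\BB$ be the set of integers~$y$ such that ${\theta+y/Q}$ is a point of~$J$ where this lower bound fails. For ${y\in\BB}$ and ${t\in\{1,\ldots,N\}^k}$, the integer ${y_0:=y-y(t)}$ satisfies ${\theta+y_0/Q\in J_1}$, because ${2N\delta\le2Q^{-\sigma/2}}$. There are $O(Q)$ such integers~$y_0$. For each of them, as we have just seen, only $O(N^{k-1})$ points~$t$ satisfy ${y_0+y(t)\in\BB}$. Hence ${N^k\cdot\#\BB\ll QN^{k-1}}$, that is, ${\#\BB\ll Q^{1-c}}$. \qed

\section{Proof of Theorem~\ref{thrat}}

For ${\by\in\R^n}$ and ${\btau=(\tau_1,\ldots,\tau_n)}$ with all ${\tau_i\ge1}$, define ${g(\by,\btau)\in\SL_{n+1}(\R)}$ by
$$
g(\by,\btau)\bv:=\Bigl(\tau_1\cdots\tau_n\,(v_0+v_1y_1+\cdots+v_ny_n),\ \frac{v_1}{\tau_1},\ \ldots,\ \frac{v_n}{\tau_n}\Bigr).
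$$

\begin{lemma}
\label{lwedge}
Let~$\ff$ be a tuple of analytic functions on~$J$, and let ${D\ge0}$. Assume that ${1,f_1,\ldots,f_n}$ satisfy no non-trivial linear relation whose coefficients are real polynomials of degree at most~$D$. Then
$$
\max_{x\in J}|g(\ff(x),\btau)P(x)|\gg1
$$
for all non-zero ${P\in\ext^r\Z[x]^{n+1}}$ of degree at most~$D$, where ${1\le r\le n}$. The implied constant does not depend on~$P$ or~$\btau$.
\end{lemma}

\begin{proof}
Index the coordinates~$P_A$ of~$P$ by the $r$-element subsets~$A$ of ${\{0,\ldots,n\}}$. Let ${A'\subseteq\{1,\ldots,n\}}$ have ${r-1}$ elements. The coordinate of $g(\ff,\btau)P$ with index ${\{0\}\cup A'}$ equals
$$
\Bigl(\prod_i\tau_i\Bigr)\Bigl(P_{\{0\}\cup A'}+\sum_i\pm f_iP_{\{i\}\cup A'}\Bigr),
$$
where~$i$ runs over ${\{1,\ldots,n\}\setminus A'}$. The first factor is at least~$1$. Every~$P_A$ occurs in the second factor for some~$A'$. By the hypothesis, the maximum of the absolute values of the second factors, over all~$A'$ and all ${x\in J}$, is a norm on the space of real~$P$ of degree at most~$D$. This norm is bounded below on the non-zero integer points.
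\end{proof}

For free tuples of type~(b), and only for them, we need Schmidt's theorem~\cite[Theorem~2]{Sc70}. Applied to all subtuples, it gives the following.

\begin{theorem}[Schmidt]
\label{thschmidt}
Let ${1,y_1,\ldots,y_n}$ be real algebraic numbers, linearly independent over~$\Q$, and let ${\eps>0}$. Then ${|v_0+v_1y_1+\cdots+v_ny_n|\gg\Pi(\bv)^{-1-\eps}}$ for all non-zero ${\bv\in\Z^{n+1}}$.
\end{theorem}

If ${|g(\by,\btau)\bv|\le1}$, then ${\Pi(\bv)\le\tau_1\cdots\tau_n}$. So for~$\by$ as in Theorem~\ref{thschmidt} we have
\begin{equation}
\label{eschmidt}
\ell_1(g(\by,\btau))\gg(\tau_1\cdots\tau_n)^{-\eps}.
\end{equation}

\begin{proposition}
\label{prrat}
Let~$\ff$ be a free tuple on~$J$, and let ${\gamma>0}$ and ${W\ge1}$. There is ${c>0}$ such that all but $O(q^{1-c})$ of the fractions ${a/q\in J}$ satisfy
$$
\ell_1\bigl(g(\ff(a/q),\btau)\bigr)\ge q^{-\gamma}\qquad\text{for all }\btau\in[1,q^W]^n.
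$$
\end{proposition}

\begin{proof}
We may assume that~$q$ is large. Rounding each~$\tau_i$ down to a power of~$2$ changes~$\ell_1$ by a bounded factor and leaves $O((\log q)^n)$ choices of~$\btau$. So it suffices to prove, uniformly for each single~$\btau$, that ${\ell_1\gg q^{-2\gamma/3}}$ with $O(q^{1-c})$ exceptions.

Apply Theorem~\ref{thmain} to ${M(x):=g(\ff(x),\btau)}$, with ${Q=q}$ and ${\theta=0}$, and with ${n+1}$, ${nW+1}$, $\gamma/3$ in place of $n$, $W$,~$\eps$. Constant sequences are log-convex, so ${\hat\mu_1\ge\min_r\mu_r}$. It is therefore enough to show that ${\mu_r\gg q^{-\gamma/3}}$ for ${1\le r\le n}$. Let~$p$ be as in~\eqref{emu}. Then ${P(x):=p(qx)}$ is non-zero and decomposable, has integer coefficients, and has degree at most~$D$.

In case~(a), Lemma~\ref{lwedge} gives ${\mu_r\gg1}$.

In case~(b), some $\Q$-linear combination~$u$ of the~$f_i$ generates $\Q(x,f_1,\ldots,f_n)$ over $\Q(x)$. Let~$m$ be its degree. The matrix over $\Q(x)$ that expresses ${1,f_1,\ldots,f_n}$ through ${1,u,\ldots,u^{m-1}}$ has rank ${n+1}$, and so do all but finitely many of its specializations. By Hilbert's irreducibility theorem \cite[Chapter~9]{La83}, the rational ${z\in J}$ at which $u(z)$ has degree~$m$ are dense in~$J$. We may therefore fix a finite set of more than~$D$ rational points ${z\in J}$ at which ${1,f_1(z),\ldots,f_n(z)}$ are algebraic and linearly independent over~$\Q$.

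At one of these points ${P(z)\ne0}$, and $P(z)$ has bounded denominator. Apply~\eqref{emink}, and then~\eqref{eschmidt} with ${\eps=\gamma/(3n^2W)}$. This gives ${|M(z)P(z)|\gg\ell_1(M(z))^r\gg q^{-\gamma/3}}$, as required.
\end{proof}

To deduce Theorem~\ref{thrat}, we may assume that ${\eps\le1}$ and that~$q$ is large. Put ${\gamma:=\eps^2/(n+1)}$. Suppose that the inequality of the theorem fails at $a/q$ for some~$\bv$ with ${q^\eps\le\Pi(\bv)\le q^W}$, and put ${\tau_i:=q^\gamma\max\{1,|v_i|\}\le q^{W+1}}$. The first coordinate of $g(\ff(a/q),\btau)\bv$ has size at most ${q^{n\gamma}\Pi(\bv)^{-\eps}\le q^{-\gamma}}$. The other coordinates also have size at most $q^{-\gamma}$. Hence ${\ell_1<q^{-\gamma/2}}$, and $a/q$ is one of the exceptions in Proposition~\ref{prrat}, applied with $\gamma/2$ and ${W+1}$. \qed

\section{Proof of Theorem~\ref{thliou}}

We give a construction that will also serve for Theorem~\ref{thclasses}. For ${\by\in\R^n}$ and ${H\ge1}$ put
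$$
\psi(\by,H):=\min\bigl\{|v_0+v_1y_1+\cdots+v_ny_n|:\ \bv\in\Z^{n+1}\setminus\{0\},\ |v_1|,\ldots,|v_n|\le H\bigr\}.
$$
Then $w(\by)$ is the upper limit of ${-\log\psi(\by,H)/\log H}$ as~$H$ tends to infinity through the integers. Directly from the definitions,
\begin{equation}
\label{elip}
|\psi(\by,H)-\psi(\by',H)|\le nH|\by-\by'|.
\end{equation}
Write $g(\by,\tau)$ for $g(\by,\btau)$ when all the~$\tau_i$ equal~$\tau$. For ${0<\beta<1}$ we also have
\begin{equation}
\label{edani}
\ell_1(g(\by,\tau))\ge(n+1)\tau^{-\beta}\qquad\Longrightarrow\qquad\psi(\by,\tau^{1-\beta})>\tau^{-n-\beta}.
\end{equation}

Fix a compact interval ${J\subset I}$. All functions below are analytic on~$I$, the letter~$H$ denotes an integer, and~$n$ is the length of the tuple under discussion. If~$\ff$ is non-degenerate, then by~\eqref{egood} there is ${\kappa(\ff)\ge1}$ such that, uniformly in non-zero ${\bv\in\Z^{n+1}}$,
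\begin{equation}
\label{esub}
\bigl|\{x\in J:|v_0+v_1f_1(x)+\cdots+v_nf_n(x)|\le\delta\}\bigr|\ll\delta^{1/\kappa(\ff)}.
\end{equation}
Let~$\varphi$ be a non-constant function. Call~$\ff$ \textit{$\varphi$-free} if it satisfies (a) or~(b) with~$\varphi$ in place of~$x$. For ${\nu\ge1}$ put
$$
e(\ff,\varphi,\nu):=
\begin{cases}
n,&\text{if $\ff$ is $\varphi$-free},\\
(n+3)(\nu+1)\kappa(\ff),&\text{otherwise}.
\end{cases}
$$

The next lemma is one step of the construction. It moves $\varphi(x)$ very close to a rational number without spoiling the $\varphi$-free tuples.

\begin{lemma}
\label{lstep}
Let~$\TT$ be a finite set of non-degenerate tuples, let ${0<\eps\le1}$ and ${H_0\ge1}$, and let ${V\subseteq J}$ be an open interval. Assume that
\begin{equation}
\label{ebefore}
\psi(\ff(x),H)>2H^{-n-\eps}\qquad(\ff\in\TT,\ H\ge H_0)
\end{equation}
on a set ${G\subseteq V}$ of positive measure. Let~$\varphi$ be non-constant and ${\nu\ge1}$. Then for every large~$q$ there are an integer~$a$ and an open interval ${B\subseteq V}$ such that ${0<\varphi(x)-a/q<q^{-\nu}}$ on~$B$, and
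\begin{equation}
\label{eafter}
\psi(\ff(x),H)>H^{-e(\ff,\varphi,\nu)-\eps}\qquad(\ff\in\TT,\ H\ge H_0)
\end{equation}
on a subset of~$B$ of positive measure.
\end{lemma}

\begin{proof}
After shrinking~$G$, we may assume that it is a compact subset of the interior of a compact interval ${J'\subset V}$ on which ${\varphi'\ne0}$. Take~$\varphi$ as the variable on~$J'$. This changes measures by bounded factors, so~\eqref{esub} remains true on~$J'$ with the same exponent. We may thus assume that ${\varphi(x)=x}$. Implied constants below may depend on all the data, but not on $q$, $H$ or~$\tau$.

Choose ${\gamma>0}$ so small that, for every length~$n$ occurring in~$\TT$, the number ${\beta:=(n+1)\gamma}$ satisfies
\begin{equation}
\label{ebeta}
\beta<1,\qquad\frac{n+\beta}{1-\beta}<n+\eps.
\end{equation}
Let~$\kappa$ be the exponent of Proposition~\ref{prgood} on~$J'$ for the span of~$1$ and all the functions occurring in~$\TT$. Put ${W:=\nu\kappa/\gamma}$.

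At least $q|G|/2$ fractions $a/q$ lie within $1/q$ of~$G$. By Proposition~\ref{prrat}, for large~$q$ one of them satisfies
\begin{equation}
\label{ecenter}
\ell_1\bigl(g(\ff(a/q),\tau)\bigr)\ge q^{-\gamma/(n+3)}\qquad(1\le\tau\le q^W)
\end{equation}
for all free ${\ff\in\TT}$. Put ${B:=(a/q,\,a/q+q^{-\nu})}$, which lies in~$J'$ for large~$q$. Fix ${\ff\in\TT}$ and put ${X:=q^{1/(n+3)}}$. It suffices to show that~\eqref{eafter} fails for this~$\ff$ only on a subset of~$B$ of measure $o(|B|)$, as ${q\to\infty}$.

First let ${H_0\le H\le X}$. Every ${x\in B}$ is within $2/q$ of a point of~$G$. By~\eqref{elip}, the values of~$\psi$ at these two points differ by $O(H/q)$, and ${H/q\le H^{-n-1}/X}$. So, for large~$q$, inequality~\eqref{ebefore} gives ${\psi(\ff(x),H)>H^{-n-\eps}}$ on all of~$B$.

Next let ${H>X}$, and assume that~$\ff$ is not free. Only $O(H^{n+1})$ vectors~$\bv$ can attain the minimum defining $\psi(\ff(x),H)$ for ${x\in J'}$. By~\eqref{esub}, the set where~\eqref{eafter} fails for some ${H>X}$ has measure
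$$
\ll\sum_{H>X}H^{n+1-(n+3)(\nu+1)}\ll X^{-1-(n+3)\nu}=|B|/X.
$$

Finally, let ${H>X}$ and assume that~$\ff$ is free. We claim that
\begin{equation}
\label{esup}
\sup_{x\in B}|g(\ff(x),\tau)\omega|\gg\tau^{-n\gamma}\qquad(\tau\ge X)
\end{equation}
for all non-zero decomposable ${\omega\in\ext^r\Z^{n+1}}$ with ${1\le r\le n}$. If ${\tau\le q^W}$, let~$x$ tend to $a/q$ and use \eqref{emink} and~\eqref{ecenter}; the right-hand side of~\eqref{ecenter} is ${X^{-\gamma}\ge\tau^{-\gamma}}$. If ${\tau>q^W}$, Lemma~\ref{lwedge} with ${D=0}$ shows that the supremum over~$J'$ is ${\gg1}$. The coordinates of $g(\ff,\tau)\omega$ are linear combinations of ${1,f_1,\ldots,f_n}$. By~\eqref{eremez}, the supremum over~$B$ is therefore ${\gg q^{-\nu\kappa}\ge\tau^{-\gamma}}$. This proves~\eqref{esup}.

Proposition~\ref{prkm} now shows that the set of ${x\in B}$ with ${\ell_1(g(\ff(x),\tau))<(n+1)\tau^{-\beta}}$ has measure $O(\tau^{-c\gamma}|B|)$. Remove these sets for all ${\tau\ge X}$ that are powers of~$2$; their total measure is $o(|B|)$. Let~$x$ be a remaining point, and let~$\tau$ be the least power of~$2$ with ${\tau^{1-\beta}\ge H}$. Then ${\tau\ge X}$, and~\eqref{edani} gives
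$$
\psi(\ff(x),H)>\tau^{-n-\beta}\gg H^{-(n+\beta)/(1-\beta)}.
$$
By~\eqref{ebeta}, this implies ${\psi(\ff(x),H)>H^{-n-\eps}}$ for all ${H>X}$ once~$q$ is large.
\end{proof}

\begin{proposition}
\label{prconstr}
Let~$\TT$ be a countable set of non-degenerate tuples. For ${k\ge1}$, let~$\varphi_k$ be a non-constant function and let ${\nu_k\ge1}$. Then there are uncountably many ${\xi\in J}$ with the following properties.
\begin{enumerate}
\item For every~$k$ there are integers~$a_k$ and ${q_k\ge k}$ with ${0<\varphi_k(\xi)-a_k/q_k<q_k^{-\nu_k}}$.
\item For every ${\ff\in\TT}$ we have ${w(\ff(\xi))\le\limsup_{k\to\infty}e(\ff,\varphi_k,\nu_k)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to find such a~$\xi$ outside any given sequence $(z_k)$. Write~$\TT$ as an increasing union of finite sets~$\TT_k$. We construct compact intervals ${J=J_0\supseteq J_1\supseteq\cdots}$, integers ${H_1<H_2<\cdots}$, and sets~$G_k$ of positive measure in the interior of $J_{k-1}$. On~$G_k$ we require
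\begin{equation}
\label{egk}
\psi(\ff(x),H)>2H^{-n-1/k}\qquad(\ff\in\TT_k,\ H\ge H_k).
\end{equation}
On~$J_k$ we require, for some integers~$a_k$ and ${q_k\ge k}$,
\begin{equation}
\label{ejk}
\begin{gathered}
x\ne z_k,\qquad0<\varphi_k(x)-a_k/q_k<q_k^{-\nu_k},\\
\psi(\ff(x),H)>H^{-e(\ff,\varphi_k,\nu_k)-1/k}\qquad(\ff\in\TT_k,\ H_k\le H\le H_{k+1}).
\end{gathered}
\end{equation}

By Proposition~\ref{prextr}, every set of positive measure has a subset of positive measure on which~\eqref{egk} holds, provided that~$H_k$ is large enough. This gives $G_1$ and~$H_1$.

Given $J_{k-1}$, $G_k$ and~$H_k$, apply Lemma~\ref{lstep} to $\TT_k$, $\varphi_k$ and~$\nu_k$, with ${\eps=1/k}$ and ${H_0=H_k}$. We obtain $a_k$ and ${q_k\ge k}$, an open interval ${B\subseteq J_{k-1}}$, and a subset of~$B$ of positive measure on which~\eqref{eafter} holds. Inside this subset choose a set~$G'$ of positive measure on which~\eqref{egk} holds with ${k+1}$ in place of~$k$, for some ${H_{k+1}>H_k}$. Let ${x^*\in G'\setminus\{z_k\}}$ be a density point of~$G'$. The finitely many open conditions~\eqref{ejk} hold at~$x^*$, hence on a compact interval ${J_k\subset B}$ centered at~$x^*$. Let $G_{k+1}$ be the part of~$G'$ in the interior of~$J_k$. This completes the induction.

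The ranges $[H_k,H_{k+1}]$ cover all large integers. By~\eqref{ejk}, any common point~$\xi$ of the~$J_k$ has the required properties.
\end{proof}

To prove Theorem~\ref{thliou}, take~$J$ inside the given subinterval, and take ${\varphi_k(x)=x}$ and ${\nu_k=k}$. Let~$\TT$ consist of all the tuples $(f,f^2,\ldots,f^n)$, where~$f$ is one of the given functions. They are non-degenerate, because~$f$ is not constant. Proposition~\ref{prconstr} gives uncountably many Liouville numbers~$\lambda$. We discard the countably many for which some $f(\lambda)$ is algebraic. For the others, ${w_n(f(\lambda))=n}$ whenever $(f,\ldots,f^n)$ is free. This is so for ${n=1}$ in case~1, for all~$n$ in case~2, and for ${n<m}$ in case~3.

It remains to check that ${w_m(f(\lambda))=\infty}$ in case~3. Let ${F\in\Z[X,Y]}$ be the minimal polynomial of~$f$, and let ${N:=\deg_XF}$. The integer polynomial $q_k^NF(a_k/q_k,Y)$ is non-zero, has degree at most~$m$, and has coefficients $O(q_k^N)$. Since ${F(\lambda,f(\lambda))=0}$, its value at $f(\lambda)$ is $O(q_k^{N-k})$. Letting~$k$ tend to infinity completes the proof. \qed

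\section{Proof of Theorem~\ref{thclasses}}

If every~$K_i$ equals~$S$, then almost every~$\xi$ works, by Proposition~\ref{prextr}. Otherwise, consider the following triples $(i,m,\nu)$:
\begin{itemize}
\item if ${K_i=U_m}$, the triples $(i,m,\nu)$ with ${\nu=1,2,\ldots}$;
\item if ${K_i=T}$, the triples $(i,m,m^2+1)$ with ${m=1,2,\ldots}$
\end{itemize}
Arrange them in a sequence in which each occurs infinitely often. If the $k$th term is $(i,m,\nu)$, put ${\varphi_k:=f_i^m}$ and ${\nu_k:=\nu}$. Let~$\TT$ consist of all the tuples ${\ff_{j,n}:=(f_j,\ldots,f_j^n)}$. Let~$\xi$ be one of the numbers given by Proposition~\ref{prconstr}, with~$J$ inside the given subinterval.

The tuple $\ff_{j,n}$ is $f_i^m$-free if ${j\ne i}$, because~$f_j$ is transcendental over $\R(f_i)$. It is also $f_i^m$-free if ${j=i}$ and ${n<m}$, because~$f_i$ has degree~$m$ over $\R(f_i^m)$. By property~2 of the proposition, ${w(\ff_{j,n}(\xi))=n}$ if ${K_j=S}$, or if ${K_j=U_m}$ with ${m>n}$. If ${K_j=T}$, freeness can fail only for the triples $(j,m,m^2+1)$ with ${m\le n}$, and so
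$$
w(\ff_{j,n}(\xi))\le(n+3)(n^2+2)\kappa(\ff_{j,n})<\infty.
$$
In particular, if~$K_j$ is $S$ or~$T$, then $f_j(\xi)$ is transcendental and all its Mahler exponents are finite. This settles the case ${K_j=S}$.

By property~1, for each triple $(i,m,\nu)$ there are integers~$a$ and arbitrarily large~$q$ with
$$
0<qf_i(\xi)^m-a<q^{1-\nu}.
$$
If ${K_i=T}$, this gives ${w_m(f_i(\xi))\ge m^2}$ for every~$m$, so $f_i(\xi)$ is a $T$-number. If ${K_i=U_m}$, then~$\nu$ is arbitrary. Hence $f_i(\xi)^m$ is a Liouville number, $f_i(\xi)$ is transcendental, and ${w_m(f_i(\xi))=\infty}$. As the earlier exponents are finite, $f_i(\xi)$ is a $U_m$-number. \qed

{\footnotesize
\begin{thebibliography}{99}

\bibitem{BM26}
Yu.~Bilu and D.~Marques, \emph{Values of algebraic functions at Liouville numbers}, arXiv:2604.08818 (2026).

\bibitem{BP89}
E.~Bombieri and J.~Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. \textbf{59} (1989), 337--357.

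\bibitem{Bu04}
Y.~Bugeaud, \emph{Approximation by algebraic numbers}, Cambridge Tracts in Mathematics, vol.~160, Cambridge University Press, 2004.

\bibitem{BSY22}
C.~Burrin, U.~Shapira, and S.~Yu, \emph{Translates of rational points along expanding closed horocycles on the modular surface}, Math. Ann. \textbf{382} (2022), 655--717.

\bibitem{KM98}
D.~Y. Kleinbock and G.~A. Margulis, \emph{Flows on homogeneous spaces and Diophantine approximation on manifolds}, Ann. of Math. (2) \textbf{148} (1998), 339--360.

\bibitem{La83}
S.~Lang, \emph{Fundamentals of Diophantine geometry}, Springer, New York, 1983.

\bibitem{Le53}
W.~J. LeVeque, \emph{On Mahler's $U$-numbers}, J. London Math. Soc. \textbf{28} (1953), 220--229.

\bibitem{LH26}
M.~Li and Z.~Hong, \emph{A weighted subspace theorem for lacunary series and Diophantine exponents of $U_m$-numbers}, arXiv:2612.32818 (2026).

\bibitem{Ma32}
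K.~Mahler, \emph{Zur Approximation der Exponentialfunktion und des Logarithmus.~I}, J. Reine Angew. Math. \textbf{166} (1932), 118--136.

\bibitem{Ma84}
K.~Mahler, \emph{Some suggestions for further research}, Bull. Austral. Math. Soc. \textbf{29} (1984), 101--108.

\bibitem{Mai06}
E.~Maillet, \emph{Introduction \`a la th\'eorie des nombres transcendants et des propri\'et\'es arithm\'etiques des fonctions}, Gauthier-Villars, Paris, 1906.

\bibitem{Mar26a}
D.~Marques, \emph{Mahler's problem on Liouville numbers I. Analytic rigidity}, arXiv:2609.14202 (2026).

\bibitem{Mar26b}
D.~Marques, \emph{Mahler's problem on Liouville numbers II. Rational maps}, arXiv:2611.07177 (2026).

\bibitem{Mar26c}
D.~Marques, \emph{Smooth diffeomorphisms and Mahler's problem on Liouville numbers}, arXiv:2609.00376 (2026).

\bibitem{Mar26d}
D.~Marques, \emph{On Mahler $U$-numbers under rational maps}, arXiv:2610.03988 (2026).

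\bibitem{MM15}
D.~Marques and C.~G. Moreira, \emph{On a variant of a question proposed by K.~Mahler concerning Liouville numbers}, Bull. Aust. Math. Soc. \textbf{91} (2015), 29--33.

\bibitem{OSS80}
C.~Okonek, M.~Schneider, and H.~Spindler, \emph{Vector bundles on complex projective spaces}, Progress in Mathematics, vol.~3, Birkh\"auser, Boston, 1980.

\bibitem{RV97}
M.~Ru and P.~Vojta, \emph{Schmidt's subspace theorem with moving targets}, Invent. Math. \textbf{127} (1997), 51--65.

\bibitem{Sa23}
N.~de Saxc\'e, \emph{Non-divergence in the space of lattices}, Groups Geom. Dyn. \textbf{17} (2023), 993--1003.

\bibitem{Sc70}
W.~M. Schmidt, \emph{Simultaneous approximation to algebraic numbers by rationals}, Acta Math. \textbf{125} (1970), 189--201.

\bibitem{STW14}
K.~Senthil Kumar, R.~Thangadurai, and M.~Waldschmidt, \emph{Liouville numbers and Schanuel's Conjecture}, Arch. Math. (Basel) \textbf{102} (2014), 59--70.

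\bibitem{Sp69}
V.~G. Sprind\v zuk, \emph{Mahler's problem in metric number theory}, Translations of Mathematical Monographs, vol.~25, American Mathematical Society, 1969.

\end{thebibliography}
}

\end{document}
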